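\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,geometry,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rk}{rank}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\PP}{{\bf P}}
\newcommand{\A}{{\bf A}}
\newcommand{\G}{{\bf G}}
\newcommand{\F}{{\bf F}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\calO}{{\mathcal O}}
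\newcommand{\calD}{{\mathcal D}}
\newcommand{\scrL}{{\mathscr L}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fN}{{\mathfrak N}}
\newcommand{\fK}{{\mathfrak K}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\Xbar}{{\overline X}}
\newcommand{\kbar}{{\overline k}}
\newcommand{\Brlc}{\Br_{\mathrm{lc}}}
\newcommand{\defi}[1]{\textsf{#1}}

\begin{document}
\title[Zero-cycles on Kummer surfaces and double planes]{Arithmetic of zero-cycles on Kummer surfaces and on double planes branched along lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC 2020: 11G35 (primary), 14G12, 14C25, 14J28 (secondary). \emph{Keywords}: zero-cycle, Hasse principle, weak approximation, Kummer surface, Selmer group.}

\begin{abstract}
Fix a number field $k$. We study 0-cycles on the surfaces $y^2=f(x)g(z)$, which include the Kummer surfaces attached to products of genus one curves, and on double planes branched along lines in general position. Assuming Schinzel's hypothesis and the finiteness of Tate--Shafarevich groups, we prove the Hasse principle for 0-cycles of degree $1$ on every such surface that has no locally constant Brauer class of order $2$. When there is no Brauer class of order $2$ at all, we also prove weak approximation modulo powers of $2$. We make no assumption on reduction types or on the parity of ranks, so the results cover Kummer surfaces to which the method of quadratic twists cannot apply.
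\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth, projective, geometrically integral variety $X$ over a number field $k$. Evaluating the Brauer group $\Br X$ on local 0-cycles gives the Brauer--Manin obstruction to the existence of a global 0-cycle of degree $1$, and to the approximation of local 0-cycles by global ones. Colliot-Th\'el\`ene, Sansuc, Kato and Saito conjectured that there is no other obstruction (see \cite{KS,CT95}). For curves, this follows from the finiteness of the Tate--Shafarevich group of the Jacobian. Little is known for surfaces of positive geometric genus. Building on an argument of Liang \cite{Liang}, Balestrieri and Newton \cite{BN} and Ieronymou \cite{Ier} treated Kummer varieties and K3 surfaces, under the hypothesis that the Brauer--Manin obstruction controls rational points over every finite extension of $k$.

Here we replace that hypothesis, for a large class of surfaces, by two classical conjectures:
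\begin{itemize}
\item[(H)] Schinzel's hypothesis on prime values of integer polynomials;
\item[(F)] the finiteness of the $2$-primary part of $\Sha(J)$, for Jacobians $J$ of double covers of $\PP^1$ over number fields.
\end{itemize}
We work with the set $\scrL_k$ of minimal desingularisations of the double covers
\[
y^2=f(x)g(z)\qquad\text{and}\qquad y^2=c\,\ell_1\cdots\ell_n
\]
of $\PP^1\times\PP^1$ and of $\PP^2$. Here $f$ and $g$ are separable of even degree, and the $\ell_i$ define a Galois-stable set of an even number of lines, no three concurrent. Quartic $f$ and $g$ give Kummer surfaces, six lines give K3 surfaces of degree $2$, and large degrees give surfaces of general type. Let $\Brlc X\subset \Br X/\Br_0X$ be the group of \defi{locally constant} classes: those that vanish on every 0-cycle of degree $0$ over every completion of $k$.

\begin{thm}\label{thm:HP}
Assume \textup{(H)} and \textup{(F)}. Let $X\in\scrL_k$, and suppose that $\Brlc X$ has no element of order $2$. If $X$ has a 0-cycle of degree $1$ over every completion of $k$, then it has one over $k$.
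\end{thm}

When $\Br X/\Br_0X$ is finite, duality for finite abelian groups shows that only $\Brlc X$ can obstruct the existence of a 0-cycle of degree $1$. So the hypothesis concerns only the classes that could give an obstruction. Taking products of 0-cycles gives a counterpart of \cite[Cor.~1.2]{BN}:

\begin{cor}
Assume \textup{(H)} and \textup{(F)}. A product of surfaces $X_i\in\scrL_k$ with $(\Brlc X_i)[2]=0$ satisfies the Hasse principle for 0-cycles of degree $1$.
\end{cor}

Our second result is about weak approximation.

\begin{thm}\label{thm:WA}
Assume \textup{(H)} and \textup{(F)}. Let $X\in\scrL_k$ have a 0-cycle of degree $1$ over every completion of $k$, and suppose that $(\Br X/\Br_0X)[2]=0$. Let $S$ be a finite set of places, let $n\geq1$ and $d\in\Z$, and for $v\in S$ let $z_v$ be a 0-cycle of degree $d$ on $X_{k_v}$. Then some 0-cycle of degree $d$ on $X$ has the same image as $z_v$ in $\CH_0(X_{k_v})/2^n$ for all $v\in S$.
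\end{thm}

The hypothesis on the Brauer group can often be read off from Galois groups. The next statement is unconditional.

\begin{thm}\label{thm:ex}
We have $(\Br X/\Br_0X)[2]=0$ for the following $X\in\scrL_k$.
\begin{enumerate}
\item $y^2=f(x)g(z)$, where $f$ and $g$ are irreducible with linearly disjoint splitting fields, and $k[x]/(f)$ contains no quadratic extension of $k$.
\item $y^2=f(x)g(z)$, where $f$ and $g$ are quartics with Galois group $S_4$ and distinct splitting fields, and the curves $y^2=f(x)$ and $y^2=g(z)$ have the same Jacobian.
\item $y^2=c\,\ell_1\cdots\ell_n$, where the Galois action on the lines is $3$-transitive and neither $\Theta$ nor $-\Theta$ is a square in their splitting field. Here $c$ and the $\ell_i$ are taken over that field, $\Delta_{ijh}=\det(\ell_i,\ell_j,\ell_h)$, and
\[
\Theta=c\,\Delta_{123}\prod_{h\geq4}\Delta_{12h}\Delta_{13h}\Delta_{23h}.
\]
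\end{enumerate}
\end{thm}

In higher dimension the condition on $\Theta$ disappears, and we obtain a statement about norm forms of arbitrarily large degree in as few as four variables.

\begin{cor}\label{cor:norm}
Assume \textup{(H)} and \textup{(F)}. Let $K/k$ be a field extension of even degree $n\geq4$ whose embeddings in $\kbar$ are permuted $3$-transitively by the Galois group. Let $\ell$ be a linear form over $K$, any four of whose conjugates are linearly independent, and let $c\in k^\times$. If the equation
\[
y^2=c\,N_{K/k}(\ell(x_0,\dots,x_r))\neq0
\]
is soluble in every completion of $k$, then it is soluble in an extension of $k$ of odd degree.
\end{cor}

The closest earlier work is that of Colliot-Th\'el\`ene, Scavia and Skorobogatov \cite{CSS}. They find a 0-cycle of degree $1$ on locally soluble surfaces $y^2=f(x)g(z)$ of general type, when the Galois group is a product of two full symmetric groups and there are two primes of a prescribed type of bad reduction. For rational points on Kummer varieties, there are results of Skorobogatov and Swinnerton-Dyer \cite{SSD}, Harpaz and Skorobogatov \cite{HS}, Harpaz \cite{Harpaz} and Morgan \cite{Morgan}. These papers assume the finiteness of Tate--Shafarevich groups but not (H); see \cite{CS26} for versions over $\Q$ without the finiteness assumption. For partial results on weak approximation for 0-cycles on Kummer surfaces, see Gazaki and Love \cite{GL}.

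The Hasse principles just cited are all proved by finding a quadratic twist of rank one of each abelian factor. That is impossible for an elliptic curve with complex multiplication defined over $k$, since all its twists have even rank. It is also impossible in case (2) of Theorem~\ref{thm:ex}, where a twist making both quartics soluble has rank at least two. Theorems~\ref{thm:HP} and~\ref{thm:WA} apply in both situations; the first arises in case (1), with $f$ a quartic of Galois group $A_4$.

The idea is to use a different pencil of curves. The curves $y^2=f(x)g(tx)$ vary in moduli, yet the $2$-torsion of their Jacobians does not depend on $t$. By making two branch points collide modulo a well-chosen prime, we can lower the dimension of the $2$-Selmer group by exactly one, so parity places no constraint on us. The resulting descent follows the method for genus one pencils due to Swinnerton-Dyer \cite{SD}, as developed by Colliot-Th\'el\`ene, Skorobogatov and Swinnerton-Dyer \cite{CSSD} and by Wittenberg \cite{Wit07}. As in \cite{MR,HS}, we compare Selmer groups by changing local conditions. The argument works in any genus and for any Galois action on the $2$-torsion, and the classes that survive it come from the Brauer group of the surface.

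\begin{rmk}
These results fall short of the conjecture for all Kummer varieties. We do not treat Kummer varieties of higher dimension or those attached to simple abelian surfaces. Nor do we treat surfaces with $(\Brlc X)[2]\neq0$, or weak approximation modulo odd integers.
\end{rmk}

\subsection{Structure of the paper}
Section~\ref{sec:surf} introduces the surfaces and describes the behaviour of their Brauer groups under extensions of odd degree. Section~\ref{sec:loc} contains a local computation for degenerating curves. In Section~\ref{sec:pencil} we construct the pencils and relate their Galois cohomology to the Brauer group. The descent is carried out in Section~\ref{sec:sel}. Theorems~\ref{thm:HP} and~\ref{thm:WA} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:ex} and Corollary~\ref{cor:norm} in Section~\ref{sec:ex}.

\subsection{Notation and terminology}
The following symbols keep their meaning throughout.
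\[
\begin{array}{rl}
k&\text{is a number field with absolute Galois group $\Gamma_k=\mathrm{Gal}(\kbar/k)$},\\
\calO_T&\text{is the ring of $T$-integers, for a finite set of places $T$},\\
\Xbar&\text{is the base change of $X$ to an algebraic closure of its ground field},\\
\Br_0X&\text{is the group of \emph{constant} classes, those coming from the ground field},\\
A_0(X)&\text{is the subgroup of degree $0$ in $\CH_0(X)$},\\
\delta&\text{is the Kummer map $J(K)\to\HH^1(K,J[2])$ of a Jacobian $J$ over $K$},\\
\langle\ ,\ \rangle&\text{is the Weil pairing on $J[2]$},\\
\Sel(J)&\text{is the $2$-Selmer group of $J$}.
\end{array}
\]
We identify $\mu_2$ and $\frac12\Z/\Z$ with $\F_2$, and write square classes additively when viewing them in $\HH^1(K,\F_2)$. For a character $\chi$ unramified at a prime $\fp$, we write $\chi(\fp)$ for its value on Frobenius.

\section{Some double covers of rational surfaces}\label{sec:surf}

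\begin{defn}
Let $\scrL_k$ be the set of minimal desingularisations of double covers of $Y$ branched along a reduced curve $B$, all defined over $k$, where either
\begin{enumerate}
\item[(I)] $Y=\PP^1\times\PP^1$, and $\overline B$ consists of a positive even number of fibres of each projection; or
\item[(II)] $Y=\PP^2$, and $\overline B$ consists of an even number $n\geq4$ of lines, no three concurrent.
\end{enumerate}
We write $\Omega$ for the $\Gamma_k$-set of components of $\overline B$. In case (I), $\Omega=\Omega_1\sqcup\Omega_2$.
\end{defn}

A surface $X\in\scrL_k$ has a 0-cycle of degree $2$. It is geometrically simply connected, since $B$ is ample with only nodes. Thus $\Pic\Xbar$ is free of finite rank, and $\HH^1(k,\Pic\Xbar)$ is finite. As $(\Br\Xbar)[2]$ is also finite, so is $(\Br X/\Br_0X)[2]$. Fix a finite Galois extension $F/k$ such that $\Gamma_F$ acts trivially on $\Omega$, on $\Pic\Xbar$ and on $(\Br\Xbar)[2]$. The following argument comes from \cite[\S\S4--5]{BN}.

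\begin{lemma}\label{lem:basechange}
Let $l/k$ be a finite extension linearly disjoint from $F$. Then
\[
\Res:(\Br X/\Br_0X)[2]\longrightarrow(\Br X_l/\Br_0X_l)[2]
\]
is injective. It is bijective if $[l:k]$ is odd.
\end{lemma}

\begin{proof}
The classes that vanish on $\Xbar$ form the groups $\HH^1(k,\Pic\Xbar)$ and $\HH^1(l,\Pic\Xbar)$, and restriction identifies these. This gives injectivity. Now let $[l:k]$ be odd, and let $\alpha$ lie in the target. Its image in $(\Br\Xbar)[2]$ is fixed by $\Gamma_l$, hence by $\Gamma_k$. So $\alpha-\Res\Cor\alpha$ vanishes on $\Xbar$, and therefore comes from $k$.
\end{proof}

\begin{lemma}\label{lem:fields}
For finitely many places $v$, let $A_v$ be an \'etale $k_v$-algebra of degree $N$. There is a field extension $l/k$ of degree $N$, linearly disjoint from any given finite Galois extension, such that $l\otimes_kk_v\cong A_v$ for each of these $v$.
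\end{lemma}

\begin{proof}
Add a place unramified in the given extension, and prescribe a totally ramified field there. Then approximate defining polynomials and apply Krasner's lemma.
\end{proof}

\section{Preliminaries on degenerating curves}\label{sec:loc}

\begin{defn}
A \defi{digon} over a field $\kappa$ of characteristic different from $2$ is a union $C$ of two smooth, projective, geometrically integral curves that meet transversally in exactly two geometric points. Their intersection is the spectrum of $\kappa[u]/(u^2-\varepsilon)$, and $\varepsilon\in\HH^1(\kappa,\F_2)$ is the \defi{discriminant} of $C$. We write $e$ for the unique non-zero class in $\HH^1(\overline C,\mu_2)$ that is trivial on both components.
\end{defn}

Let $R$ be a henselian discrete valuation ring with fraction field $K$ of characteristic $0$ and perfect residue field $\kappa$ of characteristic different from $2$. Let $\calD$ be a regular, flat, projective curve over $R$ whose special fibre is a digon $C$. Let $D$ be the generic fibre, $J$ its Jacobian, and $M=J[2]=\HH^1(\overline D,\mu_2)$.

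The N\'eron model of $J$ has identity component $\Pic^0_{\calD/R}$ and component group $\Z/2$. The component of a line bundle is the parity of its degree on either component of $C$ (see \cite[\S\S9.5--9.6]{BLR}). The group $\Pic^0\overline C$ is $2$-divisible, and its $2$-torsion $\HH^1(\overline C,\mu_2)$ has order $\#M/2$. Hence the special fibre of the N\'eron model has $\#M$ geometric $2$-torsion points, and $M$ is unramified. Since $e$ is trivial on both components, its cup product with every class on $\overline C$ is zero. Therefore
\[
\HH^1(\overline C,\mu_2)=e^\perp\subset M.
\]

Let $\partial:\HH^1(K,M)\to\HH^0(\kappa,M)$ be the residue map, with kernel $\HH^1_{\mathrm{nr}}$. Put
\[
W=\delta(J(K)),\qquad W^+=\{x\in\HH^1(K,M):\partial x\in\{0,e\}\}.
\]
For $x\in W^+$, write $\partial x=\nu(x)e$ with $\nu(x)\in\F_2$. As $\langle e,e\rangle=0$, the class $\langle x,e\rangle\in\HH^1(K,\F_2)$ is unramified. We set
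\[
\rho(x)=\langle x,e\rangle+\nu(x)\,\varepsilon\in\HH^1(\kappa,\F_2).
\]

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item If $\kappa$ is algebraically closed, then $W=W^+$.
\item If $K$ is a $p$-adic field, so that $\HH^1(\kappa,\F_2)=\F_2$, then $W=\ker\rho$, and
\[
\inv(x\cup y)=\rho(x)\,\nu(y)\qquad\text{for all }x\in W^+,\ y\in W.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $D$ has a divisor of degree $1$, so every point of $J(K)$ is the class of a divisor $Z=\sum n_PP$. If $\mathcal T$ is a $\mu_2$-torsor on $D$ with geometric class $a\in M$, then the standard description of the Kummer map \cite{Schaefer} gives
\begin{equation}\label{eq:eval}
\langle\delta[Z],a\rangle=\sum n_P\Cor_{K(P)/K}\mathcal T(P).
\end{equation}

(1) The group $\Pic^0_{\calD/R}(R)$ is $2$-divisible, so $W\cong J(K)/2$ is the component group and has order $2$. For $a\in e^\perp$ we may take a torsor that extends to $\calD$, and then \eqref{eq:eval} vanishes. So $\partial W\subset\{0,e\}$. As $\partial$ is injective, $W=W^+$.

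(2) By (1) over the strict henselisation, $W\subset W^+$, and $\nu(\delta[Z])$ is the component of $[Z]$. Take the trivial torsor on the first component of $C$ and the constant torsor $\varepsilon$ on the second, and glue them using the square root $u$ of $\varepsilon$. The result has geometric class $e$, and it lifts to a torsor $\mathcal T$ on $\calD$. Move $Z$ so that its closure misses the nodes, and let $d$ be its degree on the second component. By \eqref{eq:eval}, $\langle\delta[Z],e\rangle=d\varepsilon=\nu(\delta[Z])\varepsilon$. Hence $W\subset\ker\rho$.

Both $W$ and $\HH^1_{\mathrm{nr}}$ have order $\#M(K)$, so both have index $2$ in $W^+$. The map $\rho$ is non-zero on $\HH^1_{\mathrm{nr}}$, because $\langle\,\cdot\,,e\rangle:M\to\F_2$ is onto and $\kappa$ has cohomological dimension $1$. Thus $W=\ker\rho$ and $W^+=W+\HH^1_{\mathrm{nr}}$. By local duality \cite[I.2, I.3]{Milne}, each of $W$ and $\HH^1_{\mathrm{nr}}$ is its own annihilator. So the cup product pairs $W^+/W$ perfectly with $W/(W\cap\HH^1_{\mathrm{nr}})$. These groups are identified with $\F_2$ by $\rho$ and $\nu$, respectively.
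\end{proof}

\section{Admissible pencils and their Brauer groups}\label{sec:pencil}

Let $X$ be a smooth, projective, geometrically integral surface over $k$. Let $\pi:X\to\PP^1_k$ be a morphism with geometrically integral generic fibre $D$, all of whose singular fibres are digons. We write $\mathcal M$ for the set of closed points with singular fibre, $U$ for its complement, $J$ for the Jacobian of $D$, and $J_t$ for that of a smooth fibre $X_t$.

By Section~\ref{sec:loc}, $J[2]$ is unramified everywhere on $\PP^1_k$. It therefore comes from a $\Gamma_k$-module $M$, and $J_t[2]=M$ for every $t$. Each $m\in\mathcal M$ gives a class $e_m\in M(k(m))$ and a discriminant $\varepsilon_m$.

\begin{defn}
The pencil $\pi$ is \defi{admissible} if the Galois conjugates of the $e_m$ span $M$, and $\pi$ has a section over each of two linearly disjoint finite extensions of $k$. The second condition holds in particular if $\pi$ has a section over $k$.
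\end{defn}

\begin{lemma}\label{lem:pencil}
Let $X\in\scrL_k$. Let $O\in Y(k)$ lie in a suitable dense open subset, and suppose that the points of $X$ above $O$ are defined over a field linearly disjoint from $F$. In case \textup{(I)}, take the pencil of $(1,1)$-curves through $O$ and a second general $k$-point. In case \textup{(II)}, take the pencil of lines through $O$. Blowing up the points of $X$ above the base points gives an admissible pencil.
\end{lemma}

\begin{proof}
By generality, the base points lie off $B$, and no member contains a component of $\overline B$ or two nodes of $\overline B$. Moreover, no reducible member contains a node. So there are two kinds of singular fibre.

If a member passes through the node $\omega\cap\omega'$, the fibre consists of the exceptional conic above the node and a double cover of the member branched at its remaining $\#\Omega-2$ points on $\overline B$. This is a digon, as one sees from the local equation $y^2=uv$. In case (I) there are also two reducible members. Each consists of two $k$-rational rulings meeting outside $B$, and again the fibre is a digon.

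The module $M$ consists of the even subsets of $\Omega$ modulo $\Omega$, with $\langle I,I'\rangle=\#(I\cap I')\bmod2$. At a singular fibre, the double cover of $D$ attached to $I$ extends geometrically to an \'etale cover exactly when $I$ contains an even number of the colliding branch points. Hence $e=\{\omega,\omega'\}$ for fibres of the first kind, and $e=\Omega_1$ for those of the second. The pairs $\{\omega,\omega'\}$ span $M$ because $\overline B$ is connected. Finally, the ramification curves are sections over $F$, and the exceptional curves above $O$ are sections over a field linearly disjoint from $F$.
\end{proof}

For the rest of this section, $\pi$ is admissible. For $x\in\HH^1(k(t),M)$ and $m\in\mathcal M$, we define $\nu_m(x)\in\F_2$ and $\rho_m(x)\in\HH^1(k(m),\F_2)$ as in Section~\ref{sec:loc}, provided that $\partial_mx\in\{0,e_m\}$. Put
\[
\fN=\{x\in\HH^1(U,M):\ \partial_mx\in\{0,e_m\}\text{ and }\rho_m(x)=0\text{ for all }m\in\mathcal M\}.
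\]

Choose the coordinate $t$ so that $\infty\in U$, and let $\tau_m\in k(m)$ be the value of $t$ at $m$. Let $\fS$ be the group of $x\in\HH^1(U\smallsetminus\{\infty\},M)$ with $\partial_mx\in\{0,e_m\}$ for all $m\in\mathcal M$. Since $\HH^1(\A^1_k,M)=\HH^1(k,M)$, we have
\[
\fS=\HH^1(k,M)\oplus\bigoplus_{m\in\mathcal M}\F_2\,\zeta_m,
\qquad \zeta_m=\Cor_{k(m)(t)/k(t)}\bigl((t-\tau_m)\cup e_m\bigr).
\]
Let $\fK\subset\fS$ be the common kernel of the $\rho_m$, so that $\fN=\{x\in\fK:\partial_\infty x=0\}$. \emph{The group $\fK$ is finite.} Indeed, pairing with the conjugates of the $e_m$ embeds $M$ in the permutation module $\F_2^{\mathcal M(\kbar)}$. If $Q$ is the cokernel, Shapiro's lemma gives
\begin{equation}\label{eq:const}
\fK\cap\HH^1(k,M)=\operatorname{coker}\bigl(\HH^0(k,\F_2^{\mathcal M(\kbar)})\to\HH^0(k,Q)\bigr).
\end{equation}

Let $T_0$ be a finite set of places, containing those above $2$ and $\infty$, outside which everything spreads out. Precisely, we require that $\pi$ extend to a morphism $\mathcal X\to\PP^1_{\calO_{T_0}}$ with $\mathcal X$ smooth and projective over $\calO_{T_0}$. Its singular fibres must be digons lying over the closure of $\mathcal M$, and this closure must be finite \'etale over $\calO_{T_0}$ and disjoint from $\infty$. The module $M$ and the classes $\varepsilon_m$ must be unramified outside $T_0$. For finite $T\supset T_0$, define the finite group
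\[
\fS_T=\HH^1(\calO_T,M)\oplus\bigoplus_{m\in\mathcal M}\F_2\,\zeta_m.
\]
We enlarge $T_0$ so that $\fK\subset\fS_{T_0}$.

For $t\in U(k_v)$, put $W_v(t)=\delta(J_t(k_v))\subset\HH^1(k_v,M)$. If $v\notin T_0$, then $X_t$ has a divisor of degree $1$, by the Weil bounds and Hensel's lemma. If moreover its reduction is smooth, then $W_v(t)$ is the unramified subgroup.

\begin{lemma}\label{lem:spec}
Let $x\in\fS_T$ and $m\in\mathcal M$. Then $\rho_m(x)$ is unramified outside $T$. Let $\fp$ be a prime of $k(m)$ of degree one over a place $v\notin T$, and let $t\in k_v$ be such that $t-\tau_m$ is a uniformiser at $\fp$. Then Lemma~\ref{lem:local} applies to $X_t$, the class $x(t)$ lies in $W^+$, and
\[
\nu(x(t))=\nu_m(x),\qquad \rho(x(t))=\rho_m(x)(\fp).
\]
\end{lemma}

\begin{proof}
The section $t$ meets the closure of $m$ transversally, so the pullback of $\mathcal X$ along it is regular. Its special fibre is the reduction of $X_m$ at $\fp$, whose invariants $e$ and $\varepsilon$ are the reductions of $e_m$ and $\varepsilon_m$. The formula for $\nu$ is clear from the definition of the $\zeta_m$.

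Over the ring of $T$-integers of $k(m)$, the class $\langle x,e_m\rangle$ has no residue along the section $t=\tau_m$. By purity it extends across that section, and its restriction there is $\rho_m(x)+\nu_m(x)\varepsilon_m$. So $\rho_m(x)$ is unramified outside $T$. The extended class takes the same value at $t$ and at $\tau_m$, since they are congruent modulo $\fp$. This gives the formula for $\rho$.
\end{proof}

For a smooth, projective, geometrically integral curve $C$ over a field $K$ of characteristic $0$, the group $\Br C/\Br_0C$ injects into $\HH^1(K,\Pic\overline C)$. The kernel of $\HH^1(K,\Pic^0\overline C)\to\HH^1(K,\Pic\overline C)$ is generated by the class of $\Pic^1_C$. We use both facts freely.

\begin{prop}\label{prop:Br}
There is a homomorphism $b:\fN\to(\Br X/\Br_0X)[2]$ such that, for every field $K\supset k$ and every $t\in U(K)$, the classes $b(x)|_{X_t}$ and $x(t)$ have the same image in $\HH^1(K,\Pic\overline{X_t})$. If $\pi$ has a section, then $b$ is surjective with kernel $\delta(J(k(t)))$.
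\end{prop}

\begin{proof}
\emph{Step 1: residues.} By Tsen's theorem, $\HH^3(k(t),\G_m)=\HH^3(k,\kbar(t)^\times)$. This vanishes, because $\HH^3(l,\G_m)=\HH^3(l,\Z)=0$ for every number field $l$. So for $x\in\fS$ with $\partial_\infty x=0$, the image of $x$ in $\HH^1(k(t),\Pic\overline D)$ lifts to some $\alpha\in\Br D$.

Over the strict henselisation at any closed point $m$ of $\PP^1_k$, the class $x$ lies in the image of $\delta$, by Lemma~\ref{lem:local}(1) if $m\in\mathcal M$. So $\alpha$ vanishes there. Hence the residue of $\alpha$ along each component of $X_m$ lies in $\HH^1(k(m),\Q/\Z)$.

For $m\in\mathcal M$, call the two residues $a_1$ and $a_2$. We claim that $a_1=a_2$ if and only if $\rho_m(x)=0$. Take $\fp$ and $t$ as in Lemma~\ref{lem:spec}, excluding finitely many $\fp$. On the regular model of $X_t$, the class $\alpha|_{X_t}$ has residues $a_1(\fp)$ and $a_2(\fp)$. That model has trivial Brauer group, so $\alpha|_{X_t}$ is constant exactly when $a_1(\fp)=a_2(\fp)$. Since $X_t$ has a divisor of degree $1$, it is also constant exactly when $x(t)\in W_v(t)$, that is, when $\rho_m(x)(\fp)=0$. The claim follows from Chebotarev's theorem.

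\emph{Step 2: definition of $b$.} Let $x\in\fN$. By Step 1 and Faddeev's exact sequence, we can change $\alpha$ by an element of $\Br k(t)$ so that its only residue is a class $a\in\HH^1(k,\Q/\Z)$ along $X_\infty$. If $\sigma$ is a section over $l$, then $\sigma^*\alpha\in\Br\A^1_l=\Br l$, so $a$ vanishes over $l$. Admissibility forces $a=0$, whence $\alpha\in\Br X$.

Every fibre has a geometrically integral component of multiplicity one. So an element of $\Br k(t)$ that is unramified on $X$ comes from $\Br k$. It follows that $b(x)=[\alpha]$ is well defined and additive.

The classes $\alpha$ and $x$ give two elements of $\HH^1(U,\Pic_{X_U/U})$ that agree at the generic point. They are equal, because $\Pic_{X_U/U}$ is the direct image of its generic fibre on the small \'etale site of $U$. This proves the compatibility with specialisation.

\emph{Step 3: pencils with a section.} In this case $\HH^1(k(t),J)=\HH^1(k(t),\Pic\overline D)$, so $\ker b\subset\delta(J(k(t)))$. Let $\alpha\in\Br X$ with $2\alpha$ constant, and let $x\in\HH^1(k(t),M)$ be any lift of its image in $\HH^1(k(t),J)[2]$. A regular proper curve over a strictly henselian discrete valuation ring has trivial Brauer group. So $x$ lies in the image of $\delta$ over every strict henselisation, which shows that $x\in\fS$ and $\partial_\infty x=0$. By Step 1, $x\in\fN$. Hence $b$ is onto, and the case $\alpha=0$ gives $\delta(J(k(t)))\subset\ker b$.
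\end{proof}

\section{Controlling the Selmer groups of the fibres}\label{sec:sel}

In this section $\pi$ is admissible and we assume (H). We use (H) in the following form, due to Serre (see \cite[Lemma~4.1]{CTSD}).

\begin{quote}
Let $P_1,\dots,P_s\in k[t]$ be monic and irreducible, and let $T$ be a finite set of places containing a certain finite set that depends only on the $P_i$. Then there is $t\in\calO_T$, arbitrarily close to prescribed values at the finite places of $T$, arbitrarily large at the infinite places and positive at the real ones, such that each $P_i(t)$ is a unit or generates a prime ideal of $\calO_T$.
\end{quote}

If the prescribed values are not roots of the $P_i$, the product formula rules out units for large $t$. We apply this to the minimal polynomials of the $\tau_m$, enlarging $T_0$ as necessary.

Fix a finite set of places $S$ and points $t_v\in U(k_v)$ for $v\in S$. For $x\in\fS$, the class $x(t)\in\HH^1(k_v,M)$ is a locally constant function of $t$. So is the subgroup $W_v(t)$: the map $\delta$ is locally constant on the $k_v$-points of the relative Jacobian, and these form a proper submersion over $U(k_v)$. We may therefore move the $t_v$ slightly. Choose the coordinate so that $\infty\in U(k)$ is close to $t_v$ for the archimedean $v\in S$. From now on, $t_v$ is a large positive real number for every archimedean $v$, and $t_v\neq\infty$ for finite $v$.

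Fix also a place $v_0\notin S\cup T_0$ and an element $t_{v_0}\in k_{v_0}$ of valuation $-1$. Then $W_{v_0}(t_{v_0})$ is the unramified subgroup, and for $x\in\fK$ the residue of $x(t_{v_0})$ is $\partial_\infty x$. Thus
\begin{equation}\label{eq:v0}
x\in\fK\ \text{ and }\ x(t_{v_0})\in W_{v_0}(t_{v_0})\quad\Longrightarrow\quad x\in\fN.
\end{equation}

\begin{defn}
A \defi{datum} is a finite set $T\supset S\cup T_0\cup\{v_0\}$, together with points $t_v\in U(k_v)\smallsetminus\{\infty\}$ for $v\in T$ extending those already chosen. For $x\in\fS_T$ and $m\in\mathcal M$, put
\[
R_m(x,T)=\sum_{v\in T}\ \sum_{w\mid v}\inv_w\bigl((t_v-\tau_m)\cup\rho_m(x)\bigr),
\]
where $w$ runs over places of $k(m)$. Let $\Sigma(T)$ be the group of $x\in\fS_T$ such that $x(t_v)\in W_v(t_v)$ for all $v\in T$ and $R_m(x,T)=0$ for all $m$. Define $\Sigma^S(T)$ in the same way, omitting the conditions $x(t_v)\in W_v(t_v)$ for $v\in S$.
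\end{defn}

A \defi{Schinzel point} for $T$ is an element $t\in\calO_T$ such that each $t-\tau_m$ generates a prime $\fq_m$ of degree one in the ring of $T$-integers of $k(m)$, and which approximates the $t_v$. At the infinite places this means that $t$ is large, and positive if the place is real. The approximation is taken fine enough that the finitely many locally constant functions under discussion agree at $t$ and at $t_v$. Schinzel points exist by (H). The places $q_m$ of $k$ below the $\fq_m$ are distinct, by the choice of $T_0$.

Write $\Sel^S(J_t)$ for the Selmer group with no conditions imposed at the places of $S$.

\begin{lemma}\label{lem:eval}
Let $t$ be a Schinzel point for $T$. Then $\rho_m(x)(\fq_m)=R_m(x,T)$ for all $x\in\fS_T$. Evaluation at $t$ maps $\Sigma(T)$ onto $\Sel(J_t)$, and $\Sigma^S(T)$ onto $\Sel^S(J_t)$.
\end{lemma}

\begin{proof}
The first assertion is the reciprocity law for $(t-\tau_m)\cup\rho_m(x)\in\Br k(m)$. By Lemmas~\ref{lem:local} and~\ref{lem:spec}, it follows that $x(t)$ satisfies the Selmer condition at $q_m$ if and only if $R_m(x,T)=0$. At every other place outside $T$, the curve $X_t$ has good reduction and $x(t)$ is unramified.

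It remains to see that each $\xi\in\Sel^S(J_t)$ comes from $\fS_T$. Its residue at $q_m$ is $n_me_m$ for some $n_m\in\F_2$. So $\xi-\sum n_m\zeta_m(t)$ is unramified outside $T$, as required.
\end{proof}

We now enlarge a datum $T$ by one place. Let $m\in\mathcal M$, and let $\fp$ be a prime of $k(m)$ of degree one over a place $p\notin T$. Choose $t_p\in k_p$ with $t_p-\tau_m$ a uniformiser at $\fp$. We call the resulting datum $T'=T\cup\{p\}$ the \defi{extension of $T$ by $\fp$}. At the primes above $p$, the elements $t_p-\tau_{m'}$ are units, except for $t_p-\tau_m$ at $\fp$. So for $x\in\fS_T$,
\begin{equation}\label{eq:R}
R_m(x,T')=R_m(x,T)+\rho_m(x)(\fp),\qquad R_{m'}(x,T')=R_{m'}(x,T)\quad(m'\neq m).
\end{equation}
Moreover, $x(t_p)\in W_p(t_p)$ if and only if $\rho_m(x)(\fp)=0$. Therefore
\begin{equation}\label{eq:cap}
\Sigma(T')\cap\fS_T=\{x\in\Sigma(T):\rho_m(x)(\fp)=0\},
\end{equation}
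and the same holds for $\Sigma^S$.

\begin{lemma}\label{lem:recip}
Let $x\in\Sigma^S(T)$ satisfy $\rho_m(x)(\fp)=1$, and let $y\in\Sigma^S(T')$. If
\[
\sum_{v\in S}\inv_v\bigl(x(t_v)\cup y(t_v)\bigr)=0,
\]
then $y\in\fS_T$.
\end{lemma}

\begin{proof}
Let $t$ be a Schinzel point for $T'$. The class $y(t)$ satisfies the Selmer conditions outside $S$. By \eqref{eq:R}, so does $x(t)$, except at $p$ and $q_m$, where it lies in $W^+$ and has $\rho=1$. Apply the reciprocity law to $x(t)\cup y(t)\in\Br k$. By Lemma~\ref{lem:local}(2), the invariant $\nu(y(t))$ is the same at $p$ as at $q_m$, where it equals $\nu_m(y)$.

Write $y=y_0+\sum_{m'}\nu_{m'}(y)\zeta_{m'}$ with $y_0\in\HH^1(\calO_{T'},M)$. The residue of $y(t)$ at $p$ is $\partial_py_0+\nu_m(y)e_m$. Hence $\partial_py_0=0$.
\end{proof}

\begin{prop}\label{prop:cut}
Let $T$ be a datum, and let $V\subset\Sigma(T)$ be a subgroup. There is a datum $T''$ extending $T$ such that
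\[
\Sigma(T'')\subset\Sigma(T),\qquad \Sigma(T'')+V=\Sigma(T),\qquad \Sigma(T'')\cap V\subset\fN.
\]
In particular, there is a datum $T''$ with $\Sigma(T'')\subset\fN$.
\end{prop}

\begin{proof}
We use induction on $\dim V$. If $V\subset\fN$, take $T''=T$. Otherwise, pick $x\in V\smallsetminus\fN$. By \eqref{eq:v0}, $\rho_m(x)\neq0$ for some $m$. Chebotarev's theorem gives a prime $\fp$ of $k(m)$, of degree one over a place outside $T$, with $\rho_m(x)(\fp)=1$. Let $T'$ be the extension of $T$ by $\fp$.

The groups $W_v(t_v)$ are isotropic, so Lemma~\ref{lem:recip} gives $\Sigma(T')\subset\fS_T$. By \eqref{eq:cap}, $\Sigma(T')$ is a hyperplane of $\Sigma(T)$ that does not contain $x$. Now apply the induction hypothesis to $T'$ and $V\cap\Sigma(T')$. The last assertion is the case $V=\Sigma(T)$.
\end{proof}

For weak approximation we must also create Selmer classes. We view a linear form $\lambda$ on $\bigoplus_{v\in S}W_v(t_v)$ as a form on each $\Sigma(T)$, via $x\mapsto(x(t_v))_{v\in S}$.

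\begin{prop}\label{prop:grow}
Suppose that $\pi$ has a section and that $(\Br X/\Br_0X)[2]=0$. Let $\lambda$ be a non-zero linear form on $\bigoplus_{v\in S}W_v(t_v)$. Then there is a datum $T$ such that $\lambda$ is non-zero on $\Sigma(T)$ and $\Sigma(T)\cap\ker\lambda\subset\fN$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:cut} with $V=\Sigma(T)\cap\ker\lambda$, it is enough to make $\lambda$ non-zero on some $\Sigma(T)$. Suppose instead that it vanishes on all of them.

\emph{Step 1: a quadratic refinement.} For a principally polarised abelian variety $A$ over a field $K$, the theta group of twice the polarisation is a central extension of $A[2]$ by $\G_m$. By Poonen and Rains \cite[\S4]{PR}, its connecting map $\theta:\HH^1(K,A[2])\to\Br K$ vanishes on $\delta(A(K))$ and satisfies $\theta(x+y)=\theta(x)+\theta(y)+x\cup y$.

The theta groups of the $J_t$ form a group scheme over $U$. So for $y\in\fS$, the element $\theta(y(t))$ is the value at $t$ of a class in $\Br(U\smallsetminus\{\infty\})$, and its local invariants are locally constant in $t$. Reciprocity at a Schinzel point now gives
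\begin{equation}\label{eq:theta}
\sum_{v\in S}\inv_v\theta(y(t_v))=0\qquad\text{for every datum $T$ and every }y\in\Sigma^S(T).
\end{equation}

\emph{Step 2: representing $\lambda$.} For a Schinzel point $t$, Poitou--Tate duality \cite[I.4, I.6]{Milne} gives an exact sequence
\[
\Sel^S(J_t)\longrightarrow\bigoplus_{v\in S}\HH^1(k_v,M)/W_v(t)\longrightarrow\Hom(\Sel(J_t),\F_2).
\]
The middle term is dual to $\bigoplus_{v\in S} W_v(t_v)$. By our supposition and Lemma~\ref{lem:eval}, each $\Sigma^S(T)$ therefore contains an element that represents $\lambda$.

Choose $T$ with $\Sigma(T)\subset\fN$, and let $y\in\Sigma^S(T)$ represent $\lambda$. By Proposition~\ref{prop:Br}, $\fN=\delta(J(k(t)))$, so the elements of $\fN$ represent the zero form. Thus $y\notin\fN$, and \eqref{eq:v0} gives $\rho_m(y)\neq0$ for some $m$. Let $T'$ be the extension of $T$ by a prime $\fp$ with $\rho_m(y)(\fp)=1$, and let $y'\in\Sigma^S(T')$ also represent $\lambda$.

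\emph{Step 3: the contradiction.} For $v\in S$, the class $(y+y')(t_v)$ lies in $W_v(t_v)$, so $\theta$ vanishes on it. Together with \eqref{eq:theta} for $y$ and $y'$, this gives
\[
\sum_{v\in S}\inv_v\bigl(y(t_v)\cup y'(t_v)\bigr)=0.
\]
By Lemma~\ref{lem:recip}, $y'\in\fS_T$. By \eqref{eq:cap} for $\Sigma^S$, we have $y'\in\Sigma^S(T)$ and $\rho_m(y')(\fp)=0$. Hence $y+y'\in\Sigma(T)\subset\fN$. But $\rho_m(y+y')(\fp)=1$, which is impossible.
\end{proof}

\section{From Selmer groups to zero-cycles}\label{sec:main}

We first prove two results for an arbitrary admissible pencil $\pi:X\to\PP^1_k$. In both we assume (H), and that the $2$-primary part of $\Sha(J_t)$ is finite for all $t\in U(k)$.

\begin{rmk}\label{rmk:PS}
Suppose that $X_t$, of genus $\gamma$, has a divisor of odd degree over every completion. Each local index is then an odd divisor of $2\gamma-2$, so it divides $\gamma-1$. By Poonen and Stoll \cite[Thm.~8, Cor.~12]{PS}, $\Sha(J_t)[2]$ has even dimension. In particular, it vanishes if its order is at most $2$.
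\end{rmk}

\begin{thm}\label{thm:pencilHP}
Let $S$ be a finite set of places outside which every smooth fibre over $k_v$ has a divisor of degree $1$. For $v\in S$, let $t_v\in U(k_v)$ be such that $X_{t_v}(k_v)\neq\emptyset$. Suppose that no non-zero element of $(\Br X/\Br_0X)[2]$ is constant on all the curves $X_{t_v}$. Then some smooth fibre of $\pi$ over $k$ has a divisor of odd degree.
\end{thm}

\begin{proof}
Choose $T$ with $\Sigma(T)\subset\fN$, and let $t$ be a Schinzel point for $T$. If $t$ is close enough to the $t_v$, then $X_t$ has a divisor of degree $1$ over every completion.

Let $x\in\Sigma(T)$. By Proposition~\ref{prop:Br}, $b(x)$ is constant on each $X_{t_v}$, so $b(x)=0$. The same proposition shows that the image of $x(t)$ in $\HH^1(k,J_t)$ is a multiple of the class of $\Pic^1_{X_t}$. By Lemma~\ref{lem:eval}, $\Sha(J_t)[2]$ therefore has order at most $2$, and it vanishes by Remark~\ref{rmk:PS}.

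The class of $\Pic^1_{X_t}$ lies in $\Sha(J_t)$, so it has odd order. Hence there is a Galois-invariant divisor class of odd degree. The obstruction to representing it by a divisor over $k$ is an element of $\Br k$ that vanishes at every place, and so is zero.
\end{proof}

\begin{thm}\label{thm:pencilWA}
Suppose that $\pi$ has a section and that $(\Br X/\Br_0X)[2]=0$. Let $S$ be a finite set of places, and for $v\in S$ let $t_v\in U(k_v)$ and $P_v\in J_{t_v}(k_v)$. Then some element of $A_0(X)$ has the same image as $P_v$ in $A_0(X_{k_v})/2$ for all $v\in S$.
\end{thm}

\begin{proof}
Let $\Lambda$ be the subgroup of $\bigoplus_{v\in S} W_v(t_v)=\bigoplus_{v\in S} J_{t_v}(k_v)/2$ consisting of the families for which the conclusion holds. It suffices to show that no non-zero linear form $\lambda$ vanishes on $\Lambda$.

Take $T$ as in Proposition~\ref{prop:grow}, and a Schinzel point $t$ for $T$. The elements of $\fN=\delta(J(k(t)))$ specialise to classes of points of $J_t(k)$. So $\Sha(J_t)[2]$ has order at most $2$, and it vanishes. Hence there is $P\in J_t(k)$ with $\lambda(\delta P)\neq0$.

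It remains to check that $\delta P\in\Lambda$. Represent each of the finitely many elements of $J_{t_v}(k_v)/2$ by a divisor on $X_{t_v}$. By the implicit function theorem, these divisors deform to nearby divisors on $X_t$. If $t$ is close enough to $t_v$, this does not change their images under $\delta$. Nor does it change their classes in $\CH_0(X_{k_v})/2$, since the class modulo $2$ of an effective 0-cycle over a local field is locally constant \cite[Lemme~1.8]{Wit12}. The point $P$ is congruent modulo $2J_t(k_v)$ to the deformed divisor with the same image under $\delta$. So $P$ itself is a global cycle showing that $\delta P\in\Lambda$.
\end{proof}

The groups $\CH_0$ and $\Br$ are unchanged by blowing up closed points, so we use the same letter for a surface in $\scrL_k$ and its blow-up in Lemma~\ref{lem:pencil}. The fibres of those pencils are double covers of $\PP^1$, so (F) applies to them.

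\begin{proof}[Proof of Theorem~\ref{thm:HP}]
Since $X$ has a 0-cycle of degree $2$, it is enough to find one of odd degree over an extension of $k$ of odd degree.

\begin{enumerate}
\item \emph{We may assume that $X(k_v)\neq\emptyset$ for all $v$.} This fails at only finitely many places, and at each of them $X$ has a closed point of odd degree. Lemma~\ref{lem:fields} gives an extension $l/k$ of odd degree, linearly disjoint from $F$, whose completions above these places are the residue fields of those points. By Lemma~\ref{lem:basechange}, each class of order $2$ in $\Br X_l/\Br_0X_l$ comes from $k$. It is non-zero on some $z\in A_0(X_{k_v})$, and it stays non-zero on $z$ at a place of $l$ of odd degree over $v$. So $(\Brlc X_l)[2]=0$, and we replace $k$ by $l$.

\item \emph{Choice of the pencil.} For each of the finitely many non-zero $\alpha\in(\Br X/\Br_0X)[2]$, choose a place $v_\alpha$ and a cycle $z_\alpha$ of degree $0$ over $k_{v_\alpha}$ on which $\alpha$ does not vanish. By Hilbert's irreducibility theorem with weak approximation \cite{Ekedahl}, we can find a general $O\in Y(k)$ whose fibre in $X$ is a quadratic field $k'$ that is linearly disjoint from $F$ and split at every $v_\alpha$. The pencil of Lemma~\ref{lem:pencil} then has a section $\sigma$ over each $k_{v_\alpha}$.

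\item \emph{Each $\alpha$ is non-constant on a local fibre.} Move $z_\alpha$ into the smooth fibres. The class $\alpha$ vanishes on $\sigma_*\pi_*z_\alpha$, which is rationally equivalent to zero. The cycle $z_\alpha-\sigma_*\pi_*z_\alpha$ is a sum of cycles of degree $0$ on closed fibres. So there is a closed point $u_\alpha$ of $U_{k_{v_\alpha}}$ such that $\alpha$ is not constant on $X_{u_\alpha}$.

\item \emph{Conclusion.} By Lemma~\ref{lem:fields}, there is an extension $l/k$ of odd degree, linearly disjoint from $Fk'$, with distinct places $w_\alpha\mid v_\alpha$ such that $l_{w_\alpha}\cong k_{v_\alpha}(u_\alpha)$. Over $l$ the pencil is still admissible, and by Lemma~\ref{lem:basechange} there are no new Brauer classes of order $2$. Apply Theorem~\ref{thm:pencilHP} over $l$, with $t_{w_\alpha}=u_\alpha$. At the other places of a large enough set $S$, take any smooth fibre with a local point.\qedhere
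\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WA}]
By Theorem~\ref{thm:HP}, $X$ has a 0-cycle of degree $1$, so we may assume $d=0$. By induction on $n$, it is enough to prove that the map
\begin{equation}\label{eq:surj}
A_0(X)\longrightarrow\bigoplus_{v\in S}A_0(X_{k_v})/2
\end{equation}
is surjective.

\begin{enumerate}
\item \emph{We may assume that $X$ has an admissible pencil with a section.} Take a general smooth, geometrically integral curve through the support of a 0-cycle of degree $1$. It has a map of odd degree to $\PP^1$. Hilbert's irreducibility theorem then gives a point of $X$, lying above the open set of Lemma~\ref{lem:pencil}, over an extension $l/k$ of odd degree that is linearly disjoint from $F$. Using its image in $Y$ as a base point, we get an admissible pencil with a section over $l$. By Lemma~\ref{lem:basechange}, the hypothesis on the Brauer group persists. Restriction followed by push-forward is multiplication by the odd number $[l:k]$, so surjectivity over $l$ implies surjectivity over $k$.

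\item \emph{Generators of the target.} Let $v\in S$. As in step (3) of the previous proof, $A_0(X_{k_v})$ is generated by the push-forwards of points $P\in J_u(k_v(u))$, where $u$ runs over the closed points of $U_{k_v}$.

\item \emph{Each generator is in the image.} Choose $l/k$ of odd degree, linearly disjoint from $F$, with a place $w\mid v$ such that $l_w\cong k_v(u)$. Apply Theorem~\ref{thm:pencilWA} over $l$, prescribing $P$ at $w$ and $0$ at all other places above $S$. Push the resulting cycle forward to $X$. Its image under \eqref{eq:surj} is the class of $P$ at $v$, and zero at the other places of $S$.\qedhere
\end{enumerate}
\end{proof}

\section{Surfaces with no Brauer class of order two}\label{sec:ex}

The pencils also give an efficient way to bound the Brauer group. Let $X\in\scrL_k$. By Lemma~\ref{lem:basechange}, an upper bound for $(\Br X/\Br_0X)[2]$ may be proved after a quadratic extension linearly disjoint from $F$. Taking the field of definition of a general fibre of $X\to Y$, we may assume that the two points above $O$ are rational. This field can be chosen linearly disjoint from any given number field.

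Write $\widetilde X$ for the total space of the pencil. Proposition~\ref{prop:Br} and the Shioda--Tate formula give
\begin{equation}\label{eq:count}
\begin{gathered}
\dim(\Br X/\Br_0X)[2]=\dim\fN-\dim M(k)-\rk J(k(t)),\\
\rk J(k(t))=\rk\Pic\widetilde X-2-\#\mathcal M.
\end{gathered}
\end{equation}

\begin{prop}\label{prop:prod}
Let $X$ be given by $y^2=f(x)g(z)$, and let $J_1$ and $J_2$ be the Jacobians of $y^2=f(x)$ and $y^2=g(z)$. Let $N_i$ be the quotient of $\F_2^{\Omega_i}$ by the constant functions. If $\Gamma_k$ acts transitively on $\Omega_1\times\Omega_2$, then
\[
\dim(\Br X/\Br_0X)[2]\leq\dim(N_1\otimes N_2)^{\Gamma_k}-\rk\Hom_k(J_1,J_2).
\]
\end{prop}

\begin{proof}
Call the two terms on the right $s$ and $r$. The quadratic extension above does not change $s$ or decrease $r$. Choose the second base point so that the points above it are not rational. Choose coordinates so that the base points are $O=(0,0)$ and $(\infty,\infty)$, and the pencil is $z=tx$. Then $\mathcal M$ consists of $0$, $\infty$ and a single closed point $m$ corresponding to the nodes of $B$. Writing $f(\infty)$ and $g(\infty)$ for the leading coefficients, we have
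\[
e_0=e_\infty=\Omega_1,\qquad \varepsilon_0=f(\infty)g(0),\qquad \varepsilon_\infty=f(0)g(\infty).
\]
Our choice of base points gives $\varepsilon_0\neq\varepsilon_\infty$.

Let $\xi\in\fN$ with $\nu_m(\xi)=0$. Then $\xi=\xi_0+\nu\cdot(t)\cup\Omega_1$ for some $\xi_0\in\HH^1(k,M)$ and $\nu\in\F_2$. Since
\[
0=\rho_0(\xi)+\rho_\infty(\xi)=\nu(\varepsilon_0+\varepsilon_\infty),
\]
we have $\nu=0$. As in \eqref{eq:const}, the class $\xi_0$ comes from an invariant of the cokernel of
\[
M\longrightarrow\F_2^{\Omega_1\times\Omega_2},\qquad I\longmapsto\bigl((i,j)\mapsto\#(I\cap\{i,j\})\bigr).
\]
This cokernel is an extension of $N_1\otimes N_2$ by $\F_2$. Hence $\dim\fN\leq s+2$.

On the other hand, $\rk\Pic\widetilde X\geq r+6$. Indeed, the product of the two curves contributes $2+r$ independent classes, the nodes contribute one, and the points above the base points contribute three. So $\rk J(k(t))\geq r+1$. Since $\Omega_1$ is a non-zero element of $M(k)$, the result follows from \eqref{eq:count}.
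\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
(1) The Galois group is a product $G_1\times G_2$ with $G_i$ transitive on $\Omega_i$, and $(N_1\otimes N_2)^{\Gamma_k}=N_1^{G_1}\otimes N_2^{G_2}$. A non-zero element of $N_1^{G_1}$ is a $G_1$-stable partition of $\Omega_1$ into two parts, which corresponds to a quadratic subfield of $k[x]/(f)$. So $N_1^{G_1}=0$, and Proposition~\ref{prop:prod} applies.

(2) Let $E$ be the common Jacobian and $V=E[2]$. Both splitting fields contain the $S_3$-extension $k(V)$. They are distinct and $V$ is a simple module, so $k(V)$ is their intersection. Hence the Galois group is $(V\times V)\rtimes S_3$, with $V\times V$ acting simply transitively on $\Omega_1\times\Omega_2$. We have $N_i^V=\Hom(V,\F_2)\cong V$, and $(V\otimes V)^{S_3}$ has dimension $1$. Since $\Hom_k(E,E)\neq0$, Proposition~\ref{prop:prod} applies.

(3) Take the auxiliary quadratic extension to be linearly disjoint from $F(\sqrt\Theta,\sqrt{-1})$, so that the hypothesis persists. Here $\mathcal M$ is a single closed point $m$, and $\rk\Pic\widetilde X\geq4$. So $\rk J(k(t))\geq1$, and by \eqref{eq:count} it suffices to show that $\dim\fN\leq1$.

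We first bound $\fN\cap\HH^1(k,M)$ using \eqref{eq:const}. An element of $\F_2^{\mathcal M(\kbar)}$ is a function on the pairs in $\Omega$. Summing over the pairs in each triple maps $Q$ to the functions on triples, with kernel of order $2$. The only non-zero invariant function on triples is the constant $1$, and it is the image of the constant function $1$ on pairs. Hence $\dim\bigl(\fN\cap\HH^1(k,M)\bigr)\leq1$.

It remains to show that $\fN$ contains no class $\xi=\xi_0+\zeta_m$ with $\xi_0\in\HH^1(k,M)$. We compute in the splitting field, modulo squares and signs. The class of $\Theta$ is unaffected by changes of coordinates, and by rescaling the $\ell_i$ while keeping $c\,\ell_1\cdots\ell_n$ fixed. So we may write $\ell_i=x-\theta_i(t)$, where $\theta_i(t)=a_i+b_it$ and the $b_i$ are distinct. Let $\tau_{ij}$ be the root of $\theta_i-\theta_j$. For $h\neq i,j$,
\[
(\theta_i-\theta_h)(\tau_{ij})=(b_i-b_h)(\tau_{ij}-\tau_{ih})=(b_j-b_h)(\tau_{ij}-\tau_{jh})=\pm\frac{\Delta_{ijh}}{b_i-b_j}.
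\]
Put $\beta_i=\prod_{h\neq i}(b_i-b_h)$. Since $n$ is even, at the singular fibre $t=\tau_{ij}$ we obtain
\begin{align*}
\varepsilon_{ij}&=c\prod_{h\neq i,j}(\theta_i-\theta_h)(\tau_{ij})\equiv c\prod_{h\neq i,j}\Delta_{ijh},\\
\langle\zeta_m,\{i,j\}\rangle&=\prod_{h\neq i,j}(\tau_{ij}-\tau_{ih})(\tau_{ij}-\tau_{jh})\equiv\beta_i\beta_j.
\end{align*}
Multiply the three conjugates of $\rho_m(\xi)$ attached to $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$. These pairs sum to zero in $M$, so $\xi_0$ contributes nothing, and the $\beta_i$ contribute a square. The product is therefore $\pm\Theta$ modulo squares, which is non-trivial. Thus $\rho_m(\xi)\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norm}]
Fix a general line $L\subset\PP^r_k$. Above $L$ the equation defines a geometrically integral curve, so it has solutions over $k_v$ for all $v$ outside a finite set $S$. The planes $\Pi\supset L$ form a projective space $\PP^{r-2}$, and $r\geq3$. For each $v\in S$, the planes containing a local solution include a non-empty open subset of $\PP^{r-2}(k_v)$.

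Restrict the conjugates of $\ell$ to $\Pi$. Each determinant $\Delta_{ijh}$ is a linear form on $\PP^{r-2}$: up to a scalar, it is the combination of $\ell_i,\ell_j,\ell_h$ that vanishes on $L$. Distinct triples span distinct spaces of forms, so for general $L$ the $\Delta_{ijh}$ are pairwise non-proportional. Hence $\Theta$ is not a square over $\kbar$, as a function of $\Pi$.

By Hilbert's irreducibility theorem with weak approximation \cite{Ekedahl}, there is a $k$-rational plane $\Pi$ above which the equation defines an everywhere locally soluble surface satisfying Theorem~\ref{thm:ex}(3). By Theorem~\ref{thm:HP}, this surface has a 0-cycle of degree $1$. Move the cycle into the open set $y\neq0$. One of the points in its support has odd degree.
\end{proof}

\end{document}
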